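\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\mathdef}[1]{\textbf{#1}}
\newcommand{\bra}[1]{\langle#1\rangle}
\newcommand\QQ{{\mathbb{Q}}}
\newcommand\RR{{\mathbb{R}}}
\newcommand\ZZ{{\mathbb{Z}}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Split centralizers in Weyl groups]
{A short proof that certain centralizers in Weyl groups are split}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Goldstein and Guralnick proved that $\QQ$ is a splitting field for the
centralizer of any elementary abelian $2$-subgroup of a finite Weyl
group, and for the Sylow $2$-subgroups of that centralizer. They
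treated the exceptional types by computer. We give a short proof that
replaces the computation by a fixed point argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{intro}

In this note we prove by hand a theorem of Goldstein and
Guralnick~\cite{gg} on the rationality of representations of subgroups
of Weyl groups.

Fix a finite Weyl group $W$ and an elementary abelian $2$-subgroup
$E\le W$, possibly trivial. Put $C=C_W(E)$ and choose a Sylow
$2$-subgroup $T$ of~$C$. As in~\cite{gg}, a character of a finite group
$G$ is called \mathdef{split} if a $\QQ G$-module affords it, and $G$
is called \mathdef{split} if all of its complex characters are.

\begin{theorem}[Goldstein--Guralnick] \label{main}
The groups $C$ and $T$ are split.
\end{theorem}

For $W$ itself this is due to Benard~\cite{benard} in the exceptional
types, with later proofs by Springer~\cite{springer78}, using
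cohomology, and Feit~\cite{feit}, using character tables.
Kolesnikov~\cite{kol} showed that the characters of a Sylow
$2$-subgroup of $W$ are rational-valued, and Guralnick and
Montgomery~\cite{gm} dealt with $C$ in the classical types. For the
exceptional types, the proof in~\cite{gg} is a Magma computation that
lists the groups $C$ up to conjugacy and finds the character tables of
each $C$ and each~$T$.

We neither list the groups $C$ nor compute their characters. Our
starting point is that a group $G$ is split provided that each of its
subgroups $\bra{x}\times P$, with $x$ of odd order and $P$ a $2$-group,
lies in some split subgroup of $G$ (Lemma~\ref{criterion}). For such a
subgroup of $C$, with $W$ exceptional, there are two possibilities.
\begin{enumerate}
\item The element $x$ fixes a nonzero vector of the reflection
representation. Then a parity count on the coroot lattice modulo $2$
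puts $\bra{x}\times P$ inside a smaller Weyl group, and induction
applies. Taking $x=1$ disposes of $T$.
\item The element $x$ fixes no nonzero vector. Then either $C=W$, or
$x$ acts by triality on a subsystem of type $D_4$, and $C$ is $W(F_4)$
or a fiber product of two copies of $W(F_4)$.
\end{enumerate}

Sections~\ref{wreath} and~\ref{indices} contain the lemmas on general
finite groups. The classical types are treated in
Section~\ref{classical} and the exceptional types in
Section~\ref{exceptional}. A reader who grants Benard's theorem can
stop there. In Section~\ref{whole} we derive that theorem by the same
method, so that the only case of Theorem~\ref{main} we take for granted
is that the symmetric groups $\Sym_n$ are split~\cite{james}.

\section{Wreath products and fiber products} \label{wreath}

A direct product of split groups is split, since its irreducible
modules are tensor products. If $W=\prod W_i$ and $E_i$ is the
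projection of $E$ to $W_i$, then $C=\prod C_{W_i}(E_i)$, and $T$
decomposes accordingly. So in Theorem~\ref{main} we may take $W$
irreducible.

Everything else in this section comes from Clifford theory. For
$N\trianglelefteq G$ and $\theta\in\Irr(N)$, write $G_\theta$ for the
inertia group.

\begin{lemma} \label{clifford}
Let $N\trianglelefteq G$. Suppose that every $\theta\in\Irr(N)$ extends
to a split character $\hat\theta$ of $G_\theta$, and that every
quotient $G_\theta/N$ is split. Then $G$ is split.
\end{lemma}

\begin{proof}
By the theorems of Clifford and Gallagher \cite[6.11, 6.17]{isaacs},
the irreducible characters of $G$ over $\theta$ are the pairwise
distinct induced characters $(\hat\theta\beta)^G$, for
$\beta\in\Irr(G_\theta/N)$.
\end{proof}

\begin{corollary} \label{wr}
If $X$ is split, then so is $X\wr\Sym_n$. The group $W(D_n)$ is split.
\end{corollary}

\begin{proof}
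For $X\wr\Sym_n$ take $N=X^n$. An inertia group has the form
$\prod X\wr\Sym_{a_i}$, and it acts on the tensor product of
$\QQ X$-modules affording $\theta$ by permuting equal factors.

For $W(D_n)$ let $N$ be the group of even sign changes. Then $\theta$
has values $\pm1$ and is the product of the coordinates in a subset of
$\{1,\dots,n\}$, unique up to complement. Its stabilizer in $\Sym_n$
is thus $\Sym_a\times\Sym_{n-a}$ or $\Sym_{n/2}\wr\Sym_2$. Extend
$\theta$ by making it trivial on this stabilizer.
\end{proof}

The next lemma serves both for type $D_n$ and for triality. For
$\Gamma=\Sym_2$ it is close to \cite[Lemma~7.2]{gg}, which is proved
differently.

\begin{lemma} \label{fiber}
Let $\Gamma$ be $\Sym_2$ or $\Sym_3$. For $i=1,2$, let
$\varphi_i\colon X_i\to\Gamma$ be a surjective homomorphism such that
$X_i$ and $N_i=\ker\varphi_i$ are split.
\begin{enumerate}
\item The fiber product
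$F=\{(x_1,x_2):\varphi_1(x_1)=\varphi_2(x_2)\}$ is split.
\item If $X_1=X_2=X$ and $\varphi_1=\varphi_2$, then
$F\bra{\tau}\le X\wr\Sym_2$ is split, where $\tau$ exchanges the
factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_i\in\Irr(N_i)$ have inertia group $I_i$ in $X_i$. The Sylow
subgroups of $I_i/N_i$ are cyclic, so $\theta_i$ extends to $I_i$
\cite[11.22, 11.31]{isaacs}. Every extension $\hat\theta_i$ is split:
since $\theta_i$ is rational-valued, a $\QQ X_i$-module affording
$(\hat\theta_i)^{X_i}$ has a $\theta_i$-isotypic component, and this
affords $\hat\theta_i$. It follows that $|I_i/N_i|\ne3$. Otherwise a
nontrivial $\lambda\in\Irr(I_i/N_i)$ would give an extension
$\hat\theta_i\lambda$ different from its complex conjugate
$\hat\theta_i\bar\lambda$. Hence
$J=\varphi_1(I_1)\cap\varphi_2(I_2)$ is $\Gamma$ or has order at
most~$2$.

We apply Lemma~\ref{clifford} with $N=N_1\times N_2$ and
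$\theta=\theta_1\times\theta_2$. In (1), the restriction of
$\hat\theta_1\times\hat\theta_2$ to $F_\theta$ is a split extension,
and $F_\theta/N\cong J$ is split.

In (2), $\theta$ has a split extension even to its inertia group in
$X\wr\Sym_2$. Indeed, after conjugation in $X\times X$, either
$\theta_1=\theta_2$ or the two are not conjugate under $X$. The inertia
group is then $I_1\wr\Sym_2$ or $I_1\times I_2$, and acts on the
tensor product of modules affording $\hat\theta_1$ and $\hat\theta_2$
(chosen equal in the first case). The inertia quotient in $F\bra{\tau}$
is a subgroup of $\Gamma\times\bra{\tau}$ that meets $\Gamma$ in~$J$.
So it is $\Gamma$, $\Gamma\times\bra{\tau}$ or an elementary abelian
$2$-group, and is split.
\end{proof}

\section{Schur indices} \label{indices}

Let $G$ be a finite group. Let $R$ be the ring of integer combinations
of split characters of $G$. Let $A$ be the ring of functions $G\to\ZZ$
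whose value at $g$ depends only on the conjugacy class of $\bra{g}$.
We recall three classical facts.
\begin{itemize}
\item $R$ has finite index in $A$ \cite[\S13.1]{serre}.
\item If $f\in R$ and $x$ is the odd part of $g\in G$, then
$f(g)\equiv f(x)\pmod 2$ \cite[\S10.3]{serre}.
\item If $\chi\in\Irr(G)$ and $m\chi\in R$ for an odd integer $m$, then
$\chi$ is split. For the Schur index of $\chi$ divides $m$, and by the
Brauer--Speiser theorem (see~\cite{fein}) the Schur index of a
real-valued character is at most~$2$.
\end{itemize}
The last fact is also used in~\cite{gg}. The following lemma adapts the
usual proof of Brauer's induction theorem by ideals of the character
ring \cite[Chapters 10--12]{serre}. Alternative (b) is needed only in
Section~\ref{whole}.

\begin{lemma} \label{criterion}
Let $\chi\in\Irr(G)$. Suppose that for each $x\in G$ of odd order, one
of the following holds for a Sylow $2$-subgroup $P$ of $C_G(x)$.
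\begin{enumerate}
\item[(a)] The group $\bra{x}\times P$ lies in a split subgroup of $G$.
\item[(b)] On the coset $xP$, the character $\chi$ agrees with some
$\rho\in R$.
\end{enumerate}
Then $\chi$ is split.
\end{lemma}

\begin{proof}
Every conjugacy class meets one of the cosets $xP$, so $\chi$ is
rational-valued and lies in $A$. Write $|A:R|=2^km$ with $m$ odd, and
consider the ideal $I=\{f\in R: f\chi\in R\}$ of $R$.

It is enough to find, for each $x$ of odd order, an $f_x\in I$ with
$f_x(x)$ odd. For then $h=\prod_x(1-f_x)$ is even at every element of
odd order, hence everywhere. So $mh^k\chi\in 2^kmA\subseteq R$, that
is, $mh^k\in I$. Since $h\equiv1\pmod I$, we get $m\in I$, and $\chi$
is split.

Assume (a), and put $H=\bra{x}\times P$. For $\lambda\in\Irr(H/P)$,
both $\lambda^G$ and $\lambda^G\chi$ are induced from characters of the
split subgroup, so $\lambda^G\in I$. As $x$ is the only element of odd
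order in $xP$, the induction formula gives
\[
\sum_\lambda\overline{\lambda(x)}\,\lambda^G(x)=|C_G(x):P|.
\]
This is odd, so the integers $\lambda^G(x)$ are not all even, and some
$\lambda^G$ will do for~$f_x$.

Assume (b). For $y$ of odd order, let $\pi_y$ be the permutation
character of $G$ on the cosets of $\bra{y}Q$, where $Q$ is a Sylow
$2$-subgroup of $N_G(\bra{y})$. Then
$\pi_y(y)=|N_G(\bra{y}):\bra{y}Q|$ is odd, and $\pi_y$ vanishes at
elements of odd order that have no conjugate in $\bra{y}$. Put
\[
f=\pi_x\prod_{\bra{y}\subsetneq\bra{x}}(1-\pi_y).
\]
Then $f(g)$ is odd exactly when the odd part of $g$ generates a
conjugate of $\bra{x}$. For such $g$, some generator of $\bra{g}$ has a
conjugate in $xP$, and so $\chi(g)=\rho(g)$. Therefore
$mf^k(\chi-\rho)\in2^kmA\subseteq R$, and we can take $f_x=mf^k$.
\end{proof}

\section{Classical Weyl groups} \label{classical}

As in \cite{gm} and~\cite{gg}, we work inside a symmetric group.

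\begin{theorem} \label{classicalthm}
Theorem~\ref{main} holds in types $A$, $B$, $C$ and $D$.
\end{theorem}

\begin{proof}
Each orbit of an elementary abelian $2$-subgroup of $\Sym_n$ is a
regular orbit of one of its quotients $E_i$. Grouping together the
orbits with the same kernel, we find that its centralizer is
\begin{equation} \label{cent}
\prod_i E_i\wr\Sym_{a_i}.
\end{equation}
A Sylow $2$-subgroup of \eqref{cent} is built from the groups $E_i$ by
repeatedly forming products $X_1\times X_2$ and wreath products
$X\wr\Sym_2$, acting on disjoint unions. By Corollary~\ref{wr}, both
groups are split. This settles type~$A$.

The Weyl group of type $B_n$ or $C_n$ consists of the elements of
$\Sym_{2n}$ that commute with a given involution $z$ without fixed
points. The centralizer of $E$ in it is the group \eqref{cent} attached
to $\bra{E,z}$, so these types are settled too. Here every $E_i$ is
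nontrivial.

We obtain $C$ and $T$ in type $D_n$ by passing to even permutations.
Write $X^+$ for the group of even elements of a permutation group $X$,
and call $X$ \mathdef{good} if its degree is even and both $X$ and
$X^+$ are split. Each group $X=E_i\wr\Sym_a$ with $a\ge1$ is good, since
$X^+=W(D_a)$ if $|E_i|=2$, and $X^+=X$ if $|E_i|\ge4$. So it remains to
see that the two operations above preserve good groups.

The group $(X_1\times X_2)^+$ is either $X_1^+\times X_2^+$ or the
fiber product $F$ of two surjective sign maps. If $X$ has even degree,
then $\tau$ is an even permutation, so $(X\wr\Sym_2)^+$ is either
$X\wr\Sym_2$ or $F\bra{\tau}$. Now apply Lemma~\ref{fiber}.
\end{proof}

\section{Exceptional Weyl groups} \label{exceptional}

From now on $W$ has type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. By
induction, we assume Theorem~\ref{main} for all Weyl groups of smaller
order.

Let $V$ be the real reflection representation and $L\subset V$ the
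coroot lattice. An element of $W$ is \mathdef{elliptic} if it fixes no
nonzero vector of~$V$. We use the following facts from
\cite[V, \S3.3, and VI]{bourbaki}. The pointwise stabilizer of a subset
of $V$ is a parabolic subgroup, generated by the reflections it
contains. Point stabilizers in the affine Weyl group $L\rtimes W$ are
also generated by reflections. Hence the stabilizer $W_v$ of a point
$v$ of $V$ or of $V/L$ is a Weyl group. The points of $V/L$ fixed by
all of $W$ form a group of order $1$, $1$, $3$, $2$, $1$ in the five
types.

\begin{lemma} \label{fixed}
Let $x\in W$ have odd order and let $P$ be a $2$-subgroup of $C_W(x)$.
If $x$ is not elliptic, then $\bra{x}\times P$ lies in a proper
subgroup of $W$ that is isomorphic to a Weyl group.
\end{lemma}

\begin{proof}
Identify $L/2L$ with the $2$-torsion of $V/L$, and let $M$ be the
subspace fixed by $x$. Averaging over $\bra{x}$ involves only an odd
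denominator, so $\dim M=\dim V^x>0$. The set $M\setminus\{0\}$ has odd
size, and therefore $P$ fixes one of its points $v$. Outside type
$E_7$, the subgroup $W_v$ is proper and we are done.

In type $E_7$, let the roots have square length $2$. The one nonzero
element of $L/2L$ fixed by $W$ is the class of $z=2\varpi_7$, twice the
minuscule weight. We have $(z,z)=6$ and $(z,L)\subseteq2\ZZ$. If
$\dim M\ge2$, then $P$ fixes a nonzero element $\{v,v+z\}$ of
$M/\bra{z}$. Square length modulo $4$ is a $W$-invariant function on
$L/2L$ that distinguishes $v$ from $v+z$. So $P$ fixes $v$, and $W_v$
is proper. If $\dim M=1$, then $P$ stabilizes the line $V^x=\RR v$.
Then $\bra{x}\times P$ lies in the proper subgroup
$W_v\times\{\pm1\}\cong W_v\times W(A_1)$.
\end{proof}

In the next lemma, the description of $C_W(t)$ through the eigenspaces
of $t$ and Goursat's lemma follows Serre~\cite[\S2]{serreinv}; see also
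Howlett~\cite{howlett}. Recall that the automorphism group of the root
system $D_4$ is $W(F_4)$, and that $W(F_4)/W(D_4)\cong\Sym_3$.

\begin{lemma} \label{triality}
Let $x\in W$ be elliptic of odd order, and let $t\ne-1$ be an
involution of $W$ that commutes with $x$.
\begin{enumerate}
\item $W$ has type $E_6$ or $E_8$.
\item Both $C_W(t)$ and the normalizer $K$ in $W$ of the set $\{t,-t\}$
are split.
\item Every involution of $W$ that commutes with $x$ and $t$ is central
in $C_W(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_\pm$ be the eigenspaces of $t$, and $\Psi_\pm$ the set of roots
in $V_\pm$. The pointwise stabilizer of $V_\mp$ is the proper parabolic
subgroup $W(\Psi_\pm)$. Since $t\in W(\Psi_-)$, the system $\Psi_-$
spans $V_-$, and each of its irreducible components $\Psi$ has $-1$ in
its Weyl group.

The group $\bra{x}$ permutes these components. Let $y$ generate the
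stabilizer of $\Psi$ in $\bra{x}$. Then $y$ fixes no nonzero vector in
the span of $\Psi$, for the $\bra{x}$-orbit of such a vector would have
a nonzero sum fixed by~$x$. An isometry of odd order has a nonzero
fixed vector if the dimension is odd, or if it is a signed permutation
of a basis. So $\Psi$ has even rank. The proper connected subdiagrams
of exceptional Dynkin diagrams with even rank and with $-1$ in the Weyl
group are $B_2$, $D_4$ and $D_6$, and all automorphisms of $B_2$ and
$D_6$ are signed permutations. Thus $\Psi$ has type $D_4$. As
$\dim V_-<8$, we have $\Psi_-=\Psi$. The rank of $W$ is also even, and
(1) follows.

Put $X=\Aut(\Psi_-)=W(F_4)$. The image of $C_W(t)$ in $X$ contains
$W(D_4)$. Since $x$ does not act as a signed permutation, it gives an
element of order $3$ in $X/W(D_4)$. The diagram $D_4$ lies in a diagram
$D_5$, and in $W(D_5)$ the element $t=\diag(-1,-1,-1,-1,1)$ commutes
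with $\diag(1,1,1,-1,-1)$, which gives an element of order~$2$. So
$C_W(t)$ maps onto $X$, with kernel $W(\Psi_+)$.

In type $E_6$, the set $\Psi_+$ is empty: in the coordinates of
\cite[Planche~V]{bourbaki} we may take $V_-$ to be spanned by the first
four basis vectors, and no root is orthogonal to all four. Moreover
$-1\notin W$. So $K=C_W(t)\cong W(F_4)$, which is split by induction.

In type $E_8$, the same reasoning applies to $-t$, so $\Psi_+$ also has
type~$D_4$. By Goursat's lemma, $C_W(t)$ is the inverse image in
$X\times X$ of the graph of an automorphism of $\Sym_3$. This
automorphism is inner, so we can identify $\Psi_+$ with $\Psi_-$ in
such a way that it is the identity. Then $C_W(t)$ is the group $F$ of
Lemma~\ref{fiber}, with $\varphi_1=\varphi_2$. The group $K$ lies in
$\Aut(\Psi_+\cup\Psi_-)=X\wr\Sym_2$ and normalizes $F$. As $\Sym_3$ has
trivial center, $K$ is $F$ or $F\bra{\tau}$. Lemma~\ref{fiber} now
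gives~(2).

Finally, an involution as in (3) acts on $V_-$ as $\pm1$, by (1)
applied to $X=W(F_4)$. In type $E_6$, the group $C_W(t)$ is faithful on
$V_-$. In type $E_8$, the involution likewise acts as $\pm1$ on $V_+$.
In both cases it is central.
\end{proof}

\begin{theorem} \label{proper}
The group $T$ is split. If $C\ne W$, then $C$ is split.
\end{theorem}

\begin{proof}
By Lemma~\ref{fixed} with $x=1$, we have $E\le T\le W'$ for a smaller
Weyl group $W'<W$. Then $T$ is a Sylow $2$-subgroup of $C_{W'}(E)$, and
is split by induction.

If $C\ne W$, then $E$ contains an involution $t\ne-1$. If $C$ has an
elliptic element of odd order, then $C=C_W(t)$ by
Lemma~\ref{triality}(3), and this group is split by
Lemma~\ref{triality}(2). Otherwise, let $x\in C$ have odd order, and
let $P$ be a Sylow $2$-subgroup of $C_C(x)$. It contains the central
subgroup~$E$. Lemma~\ref{fixed} puts $\bra{x}\times P$ in a smaller
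Weyl group $W'$, hence in the subgroup $C_{W'}(E)$ of $C$, which is
split by induction. So condition (a) of Lemma~\ref{criterion} holds for
every $x$, and $C$ is split.
\end{proof}

\section{The case $C=W$} \label{whole}

What remains is Benard's theorem. We keep the notation and the
inductive hypothesis of Section~\ref{exceptional}, and write $\Phi_d$
for the $d$th cyclotomic polynomial.

Suppose that the characteristic polynomial of $w\in W$ is a power of
$\Phi_d$. The eigenspaces of $w$ are Galois conjugate, so none lies in
a reflecting hyperplane; that is, $w$ is regular. Springer's theorem on
regular elements \cite[Theorem~4.2]{springer74} then says:
\begin{itemize}
\item[($*$)] For a given $d$, all such $w$ are conjugate, and
$|C_W(w)|$ is the product of those degrees of $W$ that are divisible
by~$d$.
\end{itemize}
We also recall that a $2$-group with no normal four-subgroup is cyclic,
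generalized quaternion, or else dihedral or semidihedral of order at
least~$16$ \cite[Theorem~5.4.10]{gorenstein}.

\begin{theorem} \label{benardthm}
The group $W$ is split.
\end{theorem}

\begin{proof}
Let $\chi\in\Irr(W)$, let $x\in W$ have odd order, and let $P$ be a
Sylow $2$-subgroup of $C_W(x)$. We check (a) or (b) of
Lemma~\ref{criterion}. By Lemma~\ref{fixed} we may assume that $x$ is
elliptic. By Lemma~\ref{triality}(2) we may assume that $P$ normalizes
no set $\{t,-t\}$ with $t\ne-1$ an involution of $P$. Then any central
involution of $P$ is $-1$. So every nontrivial normal subgroup of $P$
contains $-1$, and $P$ has no normal four-subgroup.

Suppose first that the characteristic polynomial of $x$ has two
distinct irreducible factors. All its factors are then among $\Phi_3$,
$\Phi_5$, $\Phi_7$, $\Phi_9$, and as its degree is at most $8$, some
factor $\Phi_d$ occurs only once. The kernel of $\Phi_d(x)$ on
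$L\otimes\QQ$ is a line over the $d$th cyclotomic field. The group $P$
acts on this line by $\pm1$, and acts faithfully since $-1$ acts
nontrivially. So $P\le\{\pm1\}$. On $V/L$ the element $x$ has
$\det(1-x)\ge9$ fixed points, and so it lies in a proper subgroup
$W_v$. The split group $W_vP$, which is $W_v$ or $W_v\times\{\pm1\}$,
gives~(a).

Now let the characteristic polynomial be $\Phi_d^k$. Then $d$ divides
$|W|$, and $\deg\Phi_d$ divides the rank. This leaves the following
cases, in which $|P|$ is read off from~($*$).
\[
\begin{array}{c|c|l|c}
W & \Phi_d^k & \text{degrees divisible by }d & |P| \\ \hline
G_2 & \Phi_3 & 6 & 2\\
F_4 & \Phi_3^2 & 6,\ 12 & 8\\
E_6 & \Phi_9 & 9 & 1\\
E_8 & \Phi_{15} & 30 & 2\\
E_8 & \Phi_5^2 & 20,\ 30 & 8\\ \hline
E_6 & \Phi_3^3 & 6,\ 9,\ 12 & 8\\
E_8 & \Phi_3^4 & 12,\ 18,\ 24,\ 30 & 128
\end{array}
\]
Our assumption on $P$ excludes the last two rows, because
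$-1\notin W(E_6)$ and $GL_8(\QQ)$ has no element of order $64$. In the
other rows $P$ is cyclic or quaternion, and has no involution other
than $-1$. So if $u\in P$ has order $e$, the characteristic polynomial
of $xu$ is a power of $\Phi_{de}$. Comparing degrees gives $e\le4$.
Thus $P$ has order at most $2$ or is the quaternion group $Q_8$.

By ($*$), the element $xu$ is conjugate to every generator of
$\bra{xu}$, and its class depends only on $e$. Hence $\eta(u)=\chi(xu)$
is an integer that depends only on the order of $u$. The coefficients
of $\eta$ on the basis $\Irr(P)$ are rational, since the characters of
$P$ are. They are algebraic integers, as one sees by decomposing $\chi$
on $\bra{x}\times P$. So they are integers.

Let $r$ be the character of $V$, which is split, and put
$\sigma(u)=r(xu)$. If $|P|=2$, then $r(x)=\pm1$, so $\sigma$ is the
nontrivial character of $P$ up to sign. If $P=Q_8$, then
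$\sigma(1)=-2$ and $\sigma(-u)=-\sigma(u)$. So $-\sigma$ is the
irreducible character of degree $2$, and $\sigma^2$ is the sum of the
four linear characters; the three nontrivial ones have the same
coefficient in $\eta$. In every case $\eta=a+b\sigma+c\sigma^2$ for
some $a,b,c\in\ZZ$, and (b) holds with $\rho=a+br+cr^2$.
\end{proof}

Theorems~\ref{classicalthm}, \ref{proper} and~\ref{benardthm} complete
the induction and prove Theorem~\ref{main}.

\section{Open questions} \label{questions}

Besides Theorem~\ref{main}, the computation in \cite[Theorem~8.1]{gg}
shows that for exceptional $W$ each irreducible character of $C$ has a
constituent of odd multiplicity on $T$. Our argument neither needs nor
proves this further statement, since it induces from all the groups
$\bra{x}\times P$ and not from $T$ alone.

\begin{question}
Can the statement on odd multiplicities be proved by hand?
\end{question}

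\begin{question}
Is there a proof of Theorem~\ref{main} that avoids the classification
of root systems?
\end{question}

\begin{thebibliography}{99}

\bibitem{benard} M. Benard, \emph{On the Schur indices of characters of
the exceptional Weyl groups}, Ann. of Math. (2) \textbf{94} (1971),
89--107.

\bibitem{bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie,
Chapitres IV, V, VI}, Hermann, 1968.

\bibitem{fein} B. Fein, \emph{A note on the Brauer--Speiser theorem},
Proc. Amer. Math. Soc. \textbf{25} (1970), 620--621.

\bibitem{feit} W. Feit, \emph{The computations of some Schur indices},
Israel J. Math. \textbf{46} (1983), 274--300.

\bibitem{gg} D. Goldstein and R. M. Guralnick, \emph{Certain subgroups
of Weyl groups are split}, arXiv:1006.0269 (2010).

\bibitem{gorenstein} D. Gorenstein, \emph{Finite Groups}, second
edition, Chelsea, 1980.

\bibitem{gm} R. Guralnick and S. Montgomery, \emph{Frobenius--Schur
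indicators for subgroups and the Drinfel'd double of Weyl groups},
Trans. Amer. Math. Soc. \textbf{361} (2009), 3611--3632.

\bibitem{howlett} R. B. Howlett, \emph{Normalizers of parabolic
subgroups of reflection groups}, J. London Math. Soc. (2) \textbf{21}
(1980), 62--80.

\bibitem{isaacs} I. M. Isaacs, \emph{Character Theory of Finite
Groups}, Academic Press, 1976.

\bibitem{james} G. D. James, \emph{The Representation Theory of the
Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{kol} S. G. Kolesnikov, \emph{Rationality and strong reality
for Sylow $2$-subgroups of Weyl and alternating groups}, Algebra and
Logic \textbf{44} (2005), 25--30.

\bibitem{serre} J.-P. Serre, \emph{Linear Representations of Finite
Groups}, Graduate Texts in Math. 42, Springer, 1977.

\bibitem{serreinv} J.-P. Serre, \emph{Groupes de Coxeter finis:
centralisateurs d'involutions}, in Lecture Notes in Math. 2313,
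Springer, 2023, 279--300; arXiv:2203.09979.

\bibitem{springer74} T. A. Springer, \emph{Regular elements of finite
reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{springer78} T. A. Springer, \emph{A construction of
representations of Weyl groups}, Invent. Math. \textbf{44} (1978),
279--293.

\end{thebibliography}

\end{document}
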